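\documentclass{amsart}
\usepackage{amssymb,enumerate,a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\br}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Euler blow-up on noncommutative Euclidean space]{Finite time blow-up for the Euler equations on three-dimensional noncommutative Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the incompressible Euler equations form singularities in finite time on every three-dimensional noncommutative Euclidean space $\Rl^3_\theta$ with $\theta\neq0$. The initial velocity is Schwartz class, self-adjoint, axisymmetric and without swirl. In the commutative case such flows remain smooth forever. The singularity is asymptotically self-similar, and the velocity itself becomes unbounded: given $p>2$ and $\sigma>0$, we can arrange that its $L_p$ and $H^\sigma$ norms tend to infinity. In dimension two, smooth solutions are global. The singularity is caused by a resonance between two adjacent matrix entries of the velocity.
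\end{abstract}
\maketitle

\section{Introduction}
Let $\theta$ be a real antisymmetric $d\times d$ matrix. The noncommutative Euclidean space $\Rl^d_\theta$ has self-adjoint coordinates with $[x_j,x_k]=\ri\theta_{jk}$. Its ``functions'' are operators, which can be differentiated and integrated but do not commute. McDonald \cite{McD} proposed to model an incompressible fluid on this space by a self-adjoint field $u=(u_1,\ldots,u_d)$ solving
\begin{equation}\label{NS}
 \partial_tu_k+\sum_{j=1}^du_j\circ\partial_ju_k+\partial_kP=\nu\Delta u_k,\qquad \sum_{j=1}^d\partial_ju_j=0,
\end{equation}
where $f\circ g=\frac12(fg+gf)$. He proved that solutions are globally smooth when $\nu>0$ and $\det\theta\neq0$. Analogues of the theorems of Ladyzhenskaya and Kato on $\Rl^d_\theta$ were later obtained by Chen, Hong, Wang and Wang \cite{CHWW}; see \cite{CH} for an account of the subject. This paper is about the Euler equations, that is, \eqref{NS} with $\nu=0$.

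\subsection{Motivation: Noncommutativity as a regularisation}
McDonald's theorem rests on the inequality $\|f\|_\infty\lesssim\|f\|_2$, which says that energy cannot concentrate below the scale of noncommutativity. It requires $d$ to be even. In the physical dimension $d=3$ a nonzero $\theta$ has rank two, and one still has $\|f\|_\infty\lesssim\|f\|_{H^1}$. Thus $\Rl^3_\theta$ has the Sobolev embeddings of a line, and a flow on it cannot collapse to a point. One may ask whether this is enough to prevent singularities without any help from viscosity. We show that it is not.

\subsection{Motivation: Singularities in the commutative case}
On $\Rl^3$, smooth axisymmetric Euler flows without swirl are global \cite{UY}. Blow-up was proved by Elgindi for $C^{1,\alpha}$ velocities \cite{Elgindi}, and by Chen and Hou for smooth flows with a boundary \cite{ChenHou}. Blow-up from smooth data without boundary or forcing has been obtained very recently by multiscale cascades \cite{OpenAI,Zheng,ABC}, including for axisymmetric flows with swirl \cite{SWZ}. These theorems assert that derivatives of the velocity become unbounded, and in \cite{ABC} the velocity is shown to remain bounded.

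Our singularity is of a different kind and does not use these constructions. It occurs in a class of flows which is globally regular when $\theta=0$, and it affects the velocity itself.

\subsection{The difficulties with the resonance}
An axisymmetric flow on $\Rl^3_\theta$ is a band matrix depending on one commuting variable $z$. Each entry of the horizontal velocity travels in $z$ at its own speed. No entry amplifies or compresses itself, so the usual mechanism of wave breaking \cite{John} is absent. Two adjacent entries do amplify one another, but only while they travel together. To produce a singularity of width $(T-t)^\gamma$, where finiteness of the energy suggests $\gamma>2$, their speeds must agree to order $(T-t)^{\gamma-1}$. Our symmetries do not enforce this. Moreover, the difference of the speeds is driven at leading order by the pressure and by the waves which the singularity emits into two further entries.

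We show that these effects close into a system of two transport equations and two ordinary differential equations, namely \eqref{model} below. It is a cross-coupled form of the Hunter--Saxton equation \cite{HS}. We construct asymmetric self-similar solutions of this system and then prove that an Euler flow converges to one of them.

Several ingredients have precedents. Self-similar Hunter--Saxton profiles govern wave breaking for the Camassa--Holm equation \cite{KKY}. A different cross-coupled system was studied in \cite{CHIP}. Mutual amplification of adjacent values of opposite sign is a known instability of difference schemes \cite{Fornberg}. We select the initial data by a finite-dimensional topological argument, as in \cite{MZ,MRRS}.

\subsection{Main results}
Suppose that $d=3$ and $\theta\ne0$. Let $z$ be the coordinate along $\ker\theta$, and regard $u(t)$ as an operator-valued function of $z$.

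\begin{theoremA}
Let $\theta$ be a nonzero real antisymmetric $3\times3$ matrix and let $\varepsilon>0$. There are $\gamma\in(2,2+\varepsilon)$ and a self-adjoint, divergence-free $u_0\in\mathcal S(\Rl^3_\theta)^3$, axisymmetric and without swirl, for which the smooth solution of the Euler equations has a finite maximal time of existence $T$. For $t$ near $T$,
\[
 \|u(t)\|_\infty\asymp(T-t)^{-1},\qquad \|u(t)\|_p\gtrsim(T-t)^{\frac\gamma p-1}\quad(2\le p<\infty).
\]
Moreover, there are a nonzero smooth profile $\bar U$, a curve $z_0(t)$ and $\kappa>0$ such that, in operator norm,
\[
 \sup_{\xi\in\Rl}\big\|(T-t)\,u\big(t,z_0(t)+(T-t)^\gamma\xi\big)-\bar U(\xi)\big\|\lesssim(T-t)^\kappa .
\]
In particular, given $p>2$ and $\sigma>0$, one can choose $u_0$ so that $\|u(t)\|_p$ and $\|u(t)\|_{H^\sigma}$ tend to infinity as $t\to T$.
\end{theoremA}

Thus the conservation of $\|u\|_2$ cannot be improved to an a priori bound in any $L_p$ with $p>2$, or any $H^\sigma$ with $\sigma>0$. Replacing $u(t)$ by $cu(ct)$ makes the data as small as we please. The following much simpler result shows that three is the lowest dimension in which blow-up occurs.

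\begin{theoremB}
On $\Rl^2_\theta$ with $\theta\ne0$, every self-adjoint divergence-free $u_0\in H^\infty$ generates a global smooth solution of the Euler equations.
\end{theoremB}

Our method uses a commuting direction. We do not treat invertible $\theta$ in dimensions $d\geq4$.

\subsection{Outline of this paper}
\begin{itemize}
\item Section \ref{prelim} contains notation, the local theory and estimates for the pressure.
\item In Section \ref{axi} we compute the axisymmetric equations and isolate the resonant system.
\item Section \ref{profiles} constructs self-similar profiles for that system.
\item In Section \ref{estimates} we show that the resonant system approximates the Euler equations near such a profile.
\item Section \ref{construction} completes the proof of Theorem A.
\end{itemize}
The local theory and Theorem B are proved in the appendix.

\section{Preliminaries}\label{prelim}
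\subsection{The space $\Rl^3_\theta$}
We refer to \cite[Section 2]{McD} for the general definitions. Orthogonal transformations and dilations of the coordinates change $\theta$ but preserve the Euler equations, after a rescaling of time. We may therefore assume that $[x_1,x_2]=\frac\ri2$ and that $z=x_3$ is central. Then $L_\infty(\Rl^3_\theta)$ consists of bounded functions of $z$ with values in $\mathcal B(\ell_2)$. We normalise the trace as $\tau_\theta=\int\mathrm{Tr}\,dz$. In terms of matrix units $\mathsf e_{ml}$, $m,l\geq0$,
\[
 \mathsf a:=x_1+\ri x_2=\sum_{m\geq1}\sqrt m\,\mathsf e_{m-1,m},\qquad
 \partial:=\tfrac12(\partial_1-\ri\partial_2)=[\,\cdot\,,\mathsf a^*],\qquad
 \bar\partial:=\tfrac12(\partial_1+\ri\partial_2)=[\mathsf a,\,\cdot\,].
\]
Finite matrices with entries in $C_c^\infty(\Rl)$ belong to the Schwartz space $\mathcal S(\Rl^3_\theta)$. Let $H^\sigma$ be the $L_2$-Sobolev spaces and $H^\infty$ their intersection. The Hilbert--Schmidt norm dominates the operator norm, so the Sobolev inequality in $z$ gives
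\begin{equation}\label{embedding}
 \|f\|_\infty\lesssim\|f\|_{H^1}.
\end{equation}

A subscript $h$ refers to the first two coordinates. We write $\widehat f(\zeta)$ for the Fourier transform of the Weyl symbol of $f$. The functions $\widehat{\mathsf e}_{ml}$ are eigenfunctions of a harmonic oscillator on $\Rl^2$, with eigenvalues proportional to $m+l+1$ \cite{GV}. Hence, for a matrix $f$ and an integer $j\geq0$,
\[
 \|f\|_{\Sigma^j}^2:=\sum_{m,l}(m+l+1)^j|f_{ml}|^2\asymp\sum_{|\alpha|+|\beta|\le j}\|\zeta_h^\alpha\partial_{\zeta_h}^\beta\widehat f\|_{L_2(\Rl^2)}^2 .
\]
We abbreviate $L_p(\Rl;\Sigma^j)$ to $L_p\Sigma^j$, and put $\br z=(1+z^2)^{1/2}$. Let $\mathcal H^j$ be the space of $f$ on $\Rl^3_\theta$ such that $\br\zeta^j\partial_{\zeta_h}^\beta\widehat f\in L_2(\Rl^3)$ for $|\beta|\le2$.

\begin{proposition}\label{local}
Let $u_0\in H^\infty$ be self-adjoint and divergence-free. The Euler equations on $\Rl^3_\theta$ have a unique maximal solution $u\in C^1([0,T),H^\infty)$. The time $T$ is lower semicontinuous in $u_0$, and $u$ depends continuously on $u_0$ on compact subintervals of $[0,T)$. If $T<\infty$, then $\|u(t)\|_{H^2}$ is unbounded. If $u_0$ is Schwartz, then $u\in C^1([0,T),\mathcal H^j)$ for every $j$.
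\end{proposition}

\subsection{The pressure}
Put $S_{jk}=u_j\circ u_k$, $\Pi=P+S_{33}$ and
\[
 G=\sum_{j,k\le2}\partial_j\partial_kS_{jk}-\Delta_hS_{33},\qquad E=2\sum_{j\le2}\partial_jS_{j3}.
\]
The divergence of \eqref{NS} is $-\Delta\Pi=G+\partial_zE$. With $A=(-\Delta_h)^{1/2}$, the Green function of $A^2-\partial_z^2$ is $(2A)^{-1}e^{-A|z|}$. Therefore $\partial_z\Pi=-E-J$, and
\begin{equation}\label{pressure}
\begin{split}
 J(z)&=\frac12\int e^{-A|z-y|}\big(\sgn(z-y)G(y)-AE(y)\big)\,dy,\\
 \nabla_h\Pi(z)&=\frac12\int e^{-A|z-y|}\nabla_h\big(A^{-1}G(y)-\sgn(z-y)E(y)\big)\,dy.
\end{split}
\end{equation}

\begin{lemma}\label{pressure_lemma}
Let $\mathcal RS$ denote either $J$ or $\nabla_h\Pi$.
\begin{enumerate}[{\rm (i)}]
\item $\|\mathcal RS\|_{L_\infty\Sigma^1}+\|\mathcal RS\|_{L_2\Sigma^0}\lesssim\|S\|_{L_1\Sigma^3}$.
\item $\|\mathcal RS\|_{L_2\Sigma^2}\lesssim\|S\|_{L_2\Sigma^3}+\|u\|_2^2$.
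\item Each matrix entry of $\mathcal RS$ has the form $\int\br{\mathsf k(z-y),S(y)}_{\Sigma^0}\,dy$. The kernel satisfies $\|\mathsf k(z)\|_{\Sigma^0}\lesssim\br z^{-2}$ and is Lipschitz on each half-line $\pm z>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\pm z>0$ the kernel of $\mathcal R$ is a horizontal Fourier multiplier $\mathsf m_\pm(\zeta_h)e^{-|\zeta_h||z|}$, where $\mathsf m_\pm$ is homogeneous of degree two and smooth away from zero. This symbol is $O(\br{\zeta_h}^2\br z^{-2})$. Uniformly in $z$, its gradient in $\zeta_h$ is $O(|\zeta_h|)$ and its derivative in $z$ is $O(|\zeta_h|^3)$. This proves (i). It also proves (iii), because $\widehat{\mathsf e}_{ml}$ is Schwartz.

As a multiplier on $\Rl^3$, $\mathcal R$ is homogeneous of degree one, smooth away from zero and bounded by $C|\zeta_h|$. Its first derivatives are bounded and its second derivatives are $O(|\zeta|^{-1})$. Thus the left side of (ii) is bounded by a multiple of $\|S\|_{L_2\Sigma^3}+\||\zeta|^{-1}\widehat S\|_2$. Finally, $|\zeta|^{-1}$ is locally square integrable and $\|\widehat S\|_\infty\lesssim\|u\|_2^2$.
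\end{proof}

\section{Axisymmetric flows}\label{axi}
\subsection{The equations for the matrix entries}
With $v=u_1+\ri u_2$ and $w=u_3$, the Euler equations are $\partial v+\bar\partial v^*+\partial_zw=0$ and
\begin{equation}\label{complex}
\begin{split}
 \partial_tv+\partial(v^2)+\bar\partial(v^*\circ v)+\partial_z(w\circ v)+2\bar\partial P&=0,\\
 \partial_tw+\partial(v\circ w)+\bar\partial(v^*\circ w)+\partial_z(w^2)+\partial_zP&=0.
\end{split}
\end{equation}
They are invariant under entrywise complex conjugation. They are also invariant under the rotations $v_{ml}\mapsto e^{\ri\varphi(m-l+1)}v_{ml}$, $w_{ml}\mapsto e^{\ri\varphi(m-l)}w_{ml}$. A field fixed by these maps is called \emph{axisymmetric without swirl}. By uniqueness the flow preserves this property, which means that
\[
 v=\sum_{m\geq1}v_m(z)\,\mathsf e_{m-1,m},\qquad w=\sum_{m\geq0}w_m(z)\,\mathsf e_{mm}
\]
with $v_m,w_m$ real. We identify $u$ with the sequence of its entries, and write $u_{(m)}$ for either $v_m$ or $w_m$. A prime on a function denotes its spatial derivative. Put $v_0=0$ and
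\[
 p_m=\sqrt m\,v_m,\qquad\lambda_m=\tfrac12(w_{m-1}+w_m),\qquad D_m=\partial_t+\lambda_m\partial_z .
\]
The $m$th diagonal entry of $\partial v$ is $p_{m+1}-p_m$. Incompressibility therefore gives
\begin{equation}\label{div}
 w_m'=2(p_m-p_{m+1}),\qquad\lambda_m'=p_{m-1}-p_{m+1}.
\end{equation}
The $(m-1,m)$ entries of $\partial(v^2)$, $\bar\partial(v^*\circ v)$ and $w\circ v$ are respectively $-\lambda_m'v_m$, $\frac{\sqrt m}2(v_{m+1}^2-v_{m-1}^2)$ and $\lambda_mv_m$. The matrices $E$, $G$ and $J$ are diagonal, with $E_m=4(\lambda_{m+1}p_{m+1}-\lambda_mp_m)$ and
\begin{equation}\label{G}
 G_m=2(g_{m+1}-g_m),\qquad g_m=p_m(p_{m+1}-p_{m-1})+\tfrac m2(v_{m+1}^2-v_{m-1}^2)-2m(w_m^2-w_{m-1}^2).
\end{equation}
So \eqref{complex} becomes
\begin{align}
 D_mv_m&=\tfrac{\sqrt m}2(v_{m-1}^2-v_{m+1}^2)+\pi_m,\label{veq}\\
 \partial_tw_m&=2(\lambda_{m+1}p_{m+1}-\lambda_mp_m)+J_m,\label{weq}
\end{align}
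where $\pi_m=2\sqrt m(w_m^2-w_{m-1}^2)-2(\bar\partial\Pi)_{m-1,m}$. Integral curves of $D_m$ are called \emph{$m$-characteristics}.

\subsection{A resonant pair}
Fix $n\geq2$. We call $v_n$ and $v_{n+1}$ \emph{resonant}, and all other entries of $u$ \emph{non-resonant}. Set
\[
 q_1=-p_n,\qquad q_2=p_{n+1},\qquad a=\frac n{2(n+1)},\qquad b=\frac{n+1}{2n},
\]
and note that $4ab=1$. Then
\begin{equation}\label{qeq}
\begin{aligned}
 D_nq_1&=aq_2^2+r_1,&\lambda_n'&=-q_2+p_{n-1},& r_1&=-\tfrac n2v_{n-1}^2-\sqrt n\,\pi_n,\\
 D_{n+1}q_2&=bq_1^2+r_2,&\lambda_{n+1}'&=-q_1-p_{n+2},& r_2&=-\tfrac{n+1}2v_{n+2}^2+\sqrt{n+1}\,\pi_{n+1}.
\end{aligned}
\end{equation}
With $\Theta(q)=q_1q_2(2aq_2-q_1)$, these equations imply
\begin{equation}\label{balance}
\begin{split}
 \partial_t(q_1^2)+\partial_z(\lambda_nq_1^2)&=\Theta(q)+\big[p_{n-1}q_1^2+2q_1r_1\big],\\
 \partial_t(q_2^2)+\partial_z(\lambda_{n+1}q_2^2)&=-2b\,\Theta(q)+\big[-p_{n+2}q_2^2+2q_2r_2\big].
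\end{split}
\end{equation}
The \emph{detuning} is $\delta=\lambda_n-\lambda_{n+1}=\frac12(w_{n-1}-w_{n+1})$. By \eqref{div} and \eqref{weq},
\begin{equation}\label{detuning}
 D_n\delta=-q_2\delta+\Gamma,\qquad
 \Gamma=(\lambda_n-\lambda_{n-1})p_{n-1}+(\lambda_n-\lambda_{n+2})p_{n+2}+\tfrac12(J_{n-1}-J_{n+1}).
\end{equation}
To extract the singular part of $\Gamma$, define
\begin{align*}
 Y_{n-1}&=(\lambda_n-\lambda_{n-1})p_{n-1}+(1-b)\int_z^\infty q_1^2,\\
 Y_{n+2}&=(\lambda_{n+1}-\lambda_{n+2})p_{n+2}-(1-a)\int_z^\infty q_2^2,\\
 \Gamma_*&=\frac12\int_{-\infty}^z(q_2^2-q_1^2)+\int_z^\infty\Big((b-\tfrac12)q_1^2+(\tfrac12-a)q_2^2\Big).
\end{align*}

\begin{lemma}\label{splitting}
We have
\[
 \Gamma=\Gamma_*+Y_{n-1}+Y_{n+2}+\delta p_{n+2}+I,\qquad I(z)=\int\mathcal K(z-y)[u(y)]\,dy .
\]
Here $\mathcal K(z)$ is a uniformly bounded family of quadratic forms on $\ell_2$, Lipschitz on each half-line. If $|u|_\sharp$ denotes the supremum of the moduli of the non-resonant entries, then
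\begin{equation}\label{Kbound}
 |\mathcal K(z)[u]|\lesssim|z|\,|u|_{\ell_2}^2+|u|_\sharp|u|_{\ell_2}.
\end{equation}
\end{lemma}
\begin{proof}
The identity holds with $I=\frac12(J_{n-1}-J_{n+1})-\frac12\int\sgn(z-y)(q_2^2-q_1^2)(y)\,dy$. Lemma \ref{pressure_lemma}(iii) gives the boundedness and Lipschitz properties. By \eqref{pressure},
\[
 \mathcal K(0\pm)[u]=\pm\tfrac14\big(G_{n-1}-G_{n+1}-2(q_2^2-q_1^2)\big)-\tfrac14\big((AE)_{n-1}-(AE)_{n+1}\big).
\]
The last bracket is $O(\sup_m|w_m|\,|u|_{\ell_2})$. By \eqref{G}, the part of $G_{n-1}-G_{n+1}$ which contains only resonant entries is $2(n+1)v_{n+1}^2-2nv_n^2=2(q_2^2-q_1^2)$. This proves \eqref{Kbound}.
\end{proof}

Since $(b-\frac12)-2b(\frac12-a)=0$, integration of \eqref{balance} gives
\begin{equation}\label{Gammastar}
 D_n\Gamma_*=a\delta q_2^2-(b+\tfrac12)\int_{-\infty}^z\Theta(q)+\mathrm{err}.
\end{equation}
The error is bounded by a multiple of the $L_1$ norms of the square brackets in \eqref{balance}.

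\subsection{Similarity variables}
We place the singularity at time zero. Let $z_0(t)$ be an $n$-characteristic. For $t<0$ put
\begin{gather*}
 s=-t=e^{-\tau},\qquad \xi=s^{-\gamma}(z-z_0(t)),\\
 q_i=s^{-1}Q_i(\tau,\xi),\qquad\delta(t,z_0(t))=s^{\gamma-1}\mu(\tau),\qquad\Gamma(t,z_0(t))=s^{\gamma-2}\rho(\tau).
\end{gather*}
If we omit the non-resonant terms in \eqref{qeq}, the error in \eqref{Gammastar} and the variation of $\Gamma-\Gamma_*$, we obtain the \emph{resonant system}
\begin{equation}\label{model}
\begin{split}
 \partial_\tau Q_1+B_1Q_1'+Q_1&=aQ_2^2,\qquad B_1=\gamma\xi-\textstyle\int_0^\xi Q_2,\\
 \partial_\tau Q_2+B_2Q_2'+Q_2&=bQ_1^2,\qquad B_2=\gamma\xi-\mu-\textstyle\int_0^\xi Q_1,\\
 \partial_\tau\mu&=(\gamma-1-Q_2(0))\mu+\rho,\\
 \partial_\tau\rho&=(\gamma-2)\rho+a\mu Q_2(0)^2-(b+\tfrac12)\textstyle\int_{-\infty}^0\Theta(Q).
\end{split}
\end{equation}
Here $Q_2(0)$ is the value at $\xi=0$. The omissions are justified in Section \ref{estimates}.

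\section{Self-similar profiles}\label{profiles}
\begin{theorem}\label{profile}
For every $\varepsilon>0$ there are $n\geq2$ and $\gamma\in(2,2+\varepsilon)$ such that \eqref{model} has a smooth stationary solution $(\bar Q_1,\bar Q_2,\bar\mu,\bar\rho)$ with
\[
 \bar Q_i(0)>0,\qquad\|\bar Q_i\|_\infty<\gamma,\qquad|\partial_\xi^j\bar Q_i|\lesssim_j\br\xi^{-j-1/\gamma}\quad(j\geq0).
\]
\end{theorem}
\begin{proof}
We treat $a$ as a real parameter near $\frac12$, with $b=1/(4a)$. Let $\ell$ be a large even integer and put $\gamma_0=2+1/\ell$. Define $Q(\xi)$ parametrically by
\[
 Q=\frac2{1+\alpha^\ell},\qquad\xi=\int_0^\alpha(1+x^\ell)^2\,dx,\qquad\alpha\in\Rl .
\]
Differentiation in $\alpha$ shows that $B:=\gamma_0\xi-\int_0^\xi Q$ equals $\ell^{-1}\alpha(1+\alpha^\ell)^2$. Hence $B\partial_\xi=\ell^{-1}\alpha\partial_\alpha$ and $BQ'+Q=\frac12Q^2$. Thus the Hunter--Saxton profile $Q_1=Q_2=Q$ solves the first two stationary equations when $(a,\mu,\gamma)=(\frac12,0,\gamma_0)$. It is even and real analytic, and $Q=2-2\xi^\ell+O(\xi^{2\ell})$.

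\emph{Step 1: the first two equations near $\xi=0$.}
Let $\mathcal W$ and $\mathcal W^1$ be the spaces of real power series $\sum c_j\xi^j$ with norms $\sum|c_j|R^j$ and $\sum(j+1)|c_j|R^j$. The first two stationary equations define a smooth map of $(Q_1,Q_2,\gamma,a,\mu)\in(\mathcal W^1)^2\times\Rl^3$, for $a>0$, into $\mathcal W\times\mathcal W$. Take their sum and difference. The derivative in $(Q_1,Q_2)$ at our solution then splits into the operators
\[
 L_\pm h=Bh'+h\mp\Big(Qh+Q'\int_0^\xi h\Big).
\]
Up to an error of norm $O(R^\ell)$ from $\mathcal W^1$ to $\mathcal W$, $L_\pm$ multiplies $\xi^j$ by $j/\ell+1\mp2$. This factor vanishes only for $L_+$ and $j=\ell$. The derivative in $\gamma$ affects only the sum, and equals $2\xi Q'=-4\ell\xi^\ell+O(\xi^{2\ell})$. So if we hold the coefficient of $\xi^\ell$ in $Q_1+Q_2$ fixed, the derivative in $(Q_1,Q_2,\gamma)$ is invertible for small $R$. The implicit function theorem gives solutions $(Q_1,Q_2,\gamma)$ on $|\xi|<R$, depending smoothly on $(a,\mu)$ near $(\frac12,0)$.

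\emph{Step 2: continuation.}
For $\xi\ne0$ put $Z_i=\gamma-B_i/\xi$. The equations become
\[
 \xi Q_1'=\frac{aQ_2^2-Q_1}{\gamma-Z_1},\qquad\xi Q_2'=\frac{bQ_1^2-Q_2}{\gamma-Z_2},\qquad\xi Z_1'=Q_2-Z_1,\qquad\xi Z_2'=Q_1-Z_2,
\]
which are autonomous in $\log|\xi|$. The origin is a sink whose linearisation is diagonalisable, with eigenvalues $-1/\gamma$ and $-1$. The unperturbed orbit has $0<Z_i<2<\gamma_0$ and tends to the origin. Hence the solutions of Step 1 extend to $\Rl$ for $(a,\mu)$ near $(\frac12,0)$. They are uniformly close to $Q$ and are $O(|\xi|^{-1/\gamma})$. Repeated application of $\xi\partial_\xi$ gives the bounds on derivatives. Since $1/\gamma>2/5$, the variational equation shows that the derivatives in $(a,\mu)$ are $O(|\xi|^{-2/5})$, locally uniformly in the parameters.

\emph{Step 3: the last two equations.}
The third equation gives $\rho=(Q_2(0)+1-\gamma)\mu$. The fourth then reads
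\[
 M(a,\mu):=\big((\gamma-2)(Q_2(0)+1-\gamma)+aQ_2(0)^2\big)\mu-(b+\tfrac12)\int_{-\infty}^0\Theta(Q_1,Q_2)=0.
\]
By Step 2, $M$ is $C^1$. Also $M(\frac12,0)=0$. We claim that $\partial_\mu M(\frac12,0)>0$ for large $\ell$.

Let $\phi=\partial_\mu(B_1-B_2)$ at $(\frac12,0)$, so that $\phi(0)=1$ and $\phi'=\partial_\mu(Q_1-Q_2)$. Subtracting the first two equations and differentiating gives
\[
 B\phi''+(Q+1)\phi'+Q'\phi=0 .
\]
Since $L_-$ is injective, there is only one analytic solution with $\phi(0)=1$. In the variable $y=1-Q/2$ we have $B\partial_\xi=y(1-y)\partial_y$, and the equation becomes
\[
 y(1-y)\phi_{yy}+(6-\gamma_0-6y)\phi_y-2\phi=0.
\]
Therefore $\phi=\sum_{j\geq0}c_jy^j$, where
\[
 c_0=1,\qquad c_{j+1}=\frac{j^2+5j+2}{(j+1)(j+6-\gamma_0)}\,c_j .
\]
As $\partial_\mu\Theta=-Q^2\phi'$, we find
\begin{align*}
 \partial_\mu M(\tfrac12,0)&=(\gamma_0-2)(3-\gamma_0)+2-4\int_0^1(1-y)^2\phi_y\,dy\\
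 &=(\gamma_0-2)(3-\gamma_0)+2-\sum_{j\geq1}\frac{8c_j}{(j+1)(j+2)} .
\end{align*}
Uniformly for $2\le\gamma_0\le\frac52$ we have $c_j=O(j^{1/2})$, so the series is continuous in $\gamma_0$. At $\gamma_0=2$ the sequence $c_j$ is strictly decreasing and $c_1=\frac12$. Since $\sum_{j\geq1}\frac{8}{(j+1)(j+2)}=4$, the series is then strictly less than $2$. This proves the claim.

Fix such an $\ell$ with $1/\ell<\varepsilon$. We can solve $M(a,\mu)=0$ for all $a$ near $\frac12$, and in particular for $a=n/(2n+2)$ with $n$ large.
\end{proof}

From now on we fix such a profile with $\gamma<2+\frac1{20}$. In particular,
\begin{equation}\label{exponents}
 \tfrac1\gamma<\tfrac12,\qquad 0<\tfrac3\gamma-1<\tfrac12,\qquad1-\tfrac\gamma3>\tfrac14,\qquad
 \omega:=\tfrac12\big(\gamma-\max_i\|\bar Q_i\|_\infty\big)>0 .
\end{equation}
Let $\bar U(\xi)$ be the field whose only nonzero entries are $v_n=-\bar Q_1/\sqrt n$ and $v_{n+1}=\bar Q_2/\sqrt{n+1}$.

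\section{The Euler equations near the profile}\label{estimates}
We measure the distance to the profile by
\[
 F=(f_1,f_2,\mu-\bar\mu,\rho-\bar\rho)\in X:=W_3^k(\Rl)^2\times\Rl^2,\qquad f_i=Q_i-\bar Q_i .
\]
The norm on $X$ is the sum of the norms of the four components, and $\|f\|_{W^k_3}=\|f\|_3+\|\partial_\xi^kf\|_3$. In Section \ref{construction} we choose an integer $k\geq2$, a number $\kappa>0$ and a finite-dimensional subspace $X_0\subset C_c^\infty(\Rl)^2\times\Rl^2$, all depending only on the profile.

The flow starts at time $t_0=-s_0=-e^{-\tau_0}$, with $z_0(t_0)=0$. The parameter $s_0$ is chosen last and is sufficiently small. Implicit constants do not depend on it.

\subsection{The initial data}\label{data}
Let $F^0=(f_1^0,f_2^0,\mu^0,\rho^0)\in X_0$ with $\|F^0\|_X\le s_0^\kappa$. Put
\[
 q_i^0(z)=s_0^{-1}(\bar Q_i+f_i^0)(s_0^{-\gamma}z),\qquad\delta^0=s_0^{\gamma-1}(\bar\mu+\mu^0).
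\]
Choose $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Define
\begin{align*}
 \psi_n&=-\chi(z/l_1)\int_0^zq_1^0,&
 \psi_{n-1}&=\chi(z/l_1)\Big(1+(1-b)\int_0^z(z-y)q_1^0(y)^2\,dy\Big)+cz\chi(z/l_2),\\
 \psi_{n+1}&=\chi(z/l_1)\int_0^zq_2^0,&
 \psi_{n+2}&=-\chi(z/l_1)\Big(1-\delta^0+(1-a)\int_0^z(z-y)q_2^0(y)^2\,dy\Big),
\end{align*}
and let $\psi_m=0$ otherwise. At time $t_0$ take $p_m=\psi_m'$ and $w_m=2(\psi_m-\psi_{m+1})$. This is a divergence-free Schwartz field, and $\lambda_m=\psi_{m-1}-\psi_{m+1}$. In particular $\lambda_n(0)=1$ and $\delta(0)=\delta^0$.

Since $|q_i^0|\lesssim|z|^{-1/\gamma}$, we can fix $l_1$, independently of $s_0$, so that $|\lambda_{n-1}|,|\lambda_{n+2}|\le\frac14$ everywhere. The part of $u$ which does not involve $c$ is bounded in $L_2$, and the coefficient of $c$ has $L_2$ norm $O(l_2^{1/2})$. Lemma \ref{pressure_lemma}(iii) therefore gives
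\[
 \Gamma(t_0,0)=O(1)+(1+O(l_2^{1/2}))c+O(l_2)c^2,
\]
with coefficients independent of $c$. For a fixed small $l_2$, there is thus a bounded $c$, continuous in $F^0$, such that $\Gamma(t_0,0)=s_0^{\gamma-2}(\bar\rho+\rho^0)$.

For these data the non-resonant entries are bounded, and
\begin{equation}\label{databounds}
 |\partial_z^ju_{(m)}(t_0,z)|\lesssim_j(s_0^\gamma+|z|)^{-j-1/\gamma},\qquad
 \|F(\tau_0)-F^0\|_X\lesssim s_0^{1-\gamma/3}\le s_0^{1/4}.
\end{equation}
Near $z=0$, the functions $p_{n-1}+(1-b)\int_z^\infty q_1^2$ and $p_{n+2}-(1-a)\int_z^\infty q_2^2$ are constant. For $|z|\lesssim s_0$, the differences of speeds in the definitions of $Y_{n-1}$ and $Y_{n+2}$ equal $1+O(s_0^{1/2})$. Hence
\begin{equation}\label{prepared}
 |Y_m(t_0,z)-Y_m(t_0,0)|\lesssim s_0^{1/2}\qquad(|z|\lesssim s_0,\ m=n-1,n+2).
\end{equation}

Throughout the rest of this section we assume that the solution exists on $[t_0,t_*]$, where $t_*<0$, and that on this interval
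\begin{equation}\label{H}
 \|F(\tau)\|_X\le\varepsilon_0 .
\end{equation}
The small constant $\varepsilon_0$ depends only on the profile. No estimate depends on $t_*$. From \eqref{H} we obtain
\begin{equation}\label{qnorms}
 \|q\|_3\lesssim s^{\gamma/3-1},\qquad\|q\|_4^2\lesssim s^{\gamma/2-2},\qquad\|q\|_\infty\lesssim s^{-1},\qquad|\delta(t,z_0(t))|\lesssim s^{\gamma-1}.
\end{equation}

\subsection{The non-resonant entries remain bounded}
\begin{proposition}\label{low}
On $[t_0,t_*]$ we have
\begin{gather}
 \mathcal N:=\|u\|_{L_2\Sigma^2}+\sup_{m\ne n,n+1}\sqrt m\,\|v_m\|_\infty\lesssim1,\label{N}\\
 \sup_m\sqrt{m+1}\,\big(\|w_m\|_\infty+\|\pi_m\|_\infty+\|J_m\|_\infty\big)+\|\pi\|_{L_2\ell_2}+\|\partial_tw\|_{L_2\ell_2}\lesssim1,\label{sources}\\
 \dot z_0(t)-\lambda_m(t,z)\geq\tfrac12\qquad(z\in\Rl,\ m=n-1,n+2),\label{transversal}\\
 |q(t,z)|\lesssim1+|z-z_0(t)|^{-1/\gamma}.\label{pointwise}
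\end{gather}
\end{proposition}
\begin{proof}
We have $\mathcal N(t_0)\lesssim1$, and $\mathcal N$ is continuous by Proposition \ref{local}. Assume that $\mathcal N\le\mathcal N(t_0)+1$ on an initial interval. We prove the other three estimates on that interval and then improve the assumption.

By \eqref{div}, $\|w_m\|_\infty^2\le2\|w_m\|_2\|w_m'\|_2\lesssim(m+1)^{-3/2}$. The matrices $S_{jk}$ are banded, and their entries near position $(m,m)$ are sums of products of two entries of $u$ with indices $m+O(1)$. Unless both factors are resonant, one of them is $O((m+1)^{-1/2})$. Thus
\begin{equation}\label{stress}
 \|S\|_{L_1\Sigma^3}\lesssim1,\qquad\|S\|_{L_2\Sigma^3}\lesssim1+\|q\|_4^2 .
\end{equation}
Lemma \ref{pressure_lemma}(i) and \eqref{weq} now give \eqref{sources}. In particular the $r_i$ are bounded in $L_2\cap L_\infty$.

Each $w_m$ is bounded in $H^1(\Rl)$ and changes by $O(s_0)$ in $L_2$. It therefore changes by $O(s_0^{1/2})$ in $L_\infty$. Since $|z_0|\lesssim s_0$, we get $\dot z_0=1+O(s_0^{1/2})$, and \eqref{transversal} follows.

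To prove \eqref{pointwise}, fix $(t,z)$ and put $y=|z-z_0(t)|$. Let $\sigma=(y/R)^{1/\gamma}$, where $R$ is a large constant. If $\sigma\le s$, use \eqref{qnorms}. Otherwise put $t_1=-\min(\sigma,s_0)$. Let $t'\in[t_1,t]$. By \eqref{qeq}, \eqref{qnorms} and H\"older's inequality, within distance $2y$ of $z_0(t')$ both $\lambda_n$ and $\lambda_{n+1}$ differ from $\dot z_0(t')$ by less than
\[
 \mathsf c(t')=C\big(y^{2/3}|t'|^{\gamma/3-1}+y\big).
\]
Moreover $\int_{t_1}^t\mathsf c\le C'(R^{-1/3}+s_0)y\le y/2$. Let $\Omega(t')$ be the closed interval with centre $z_0(t')+z-z_0(t)$ and radius $\int_{t'}^t\mathsf c$. Backward $n$- and $(n+1)$-characteristics cannot leave this family of intervals. So $\mathsf q(t')=\max_i\sup_{\Omega(t')}|q_i|$ satisfies
\[
 \mathsf q(t')\le\mathsf q(t_1)+Cs_0+\int_{t_1}^{t'}\mathsf q^2 .
\]
The interval $\Omega(t_1)$ is at distance at least $y/2$ from $z_0(t_1)$. Use \eqref{H} if $t_1=-\sigma$, and \eqref{databounds} if $t_1=t_0$. In both cases
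\[
 \mathsf q(t_1)\le C(R^{-1/\gamma}+\varepsilon_0)\sigma^{-1}\le(4\sigma)^{-1}.
\]
Then $(\mathsf q(t_1)+Cs_0)|t_1|\le\frac12$. Comparison with the Riccati equation gives $\mathsf q(t)\le2(\mathsf q(t_1)+Cs_0)$, which is \eqref{pointwise}.

It remains to improve the bound on $\mathcal N$. If $m\notin\{n-1,\ldots,n+2\}$, then $\sqrt m\,|D_mv_m|\lesssim1$. If $m=n-1$ or $n+2$, then $|D_mv_m|\lesssim1+|z-z_0|^{-2/\gamma}$. By \eqref{transversal}, the integral of this bound along any $m$-characteristic is $O(s_0^{1-2/\gamma})$. Finally, take the $L_2\Sigma^2$ energy estimate in \eqref{veq}--\eqref{weq}. Integration by parts replaces $\lambda_mv_m'$ by $-\frac12\lambda_m'v_m$. All local terms are then estimated as in \eqref{stress}, and the pressure by Lemma \ref{pressure_lemma}(ii). This yields
\[
 \frac d{dt}\|u\|_{L_2\Sigma^2}\lesssim1+\|q\|_4^2\lesssim s^{\gamma/2-2}.
\]
Since $\gamma>2$, we conclude that $\mathcal N\le\mathcal N(t_0)+o(1)$ as $s_0\to0$.
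\end{proof}

\subsection{Higher derivatives}
Let $U=su$, regarded as a function of $(\tau,\xi)$.

\begin{proposition}\label{high}
There is an integer $K>2k$ such that, if $\varepsilon_0$ is small enough, then $\mathcal E:=\|\partial_\xi^KU\|_{L_2\ell_2}\lesssim1$.
\end{proposition}
\begin{proof}
We have $\mathcal E=s^{1+\gamma(K-1/2)}\|\partial_z^Ku\|_2$, and $\mathcal E(\tau_0)\lesssim1$ by \eqref{databounds}. Apply $\partial_z^K$ to \eqref{complex} and pair with $\partial_z^Ku$. The term $\nabla P$ drops out. By \eqref{div}, every remaining nonlinear term of index $m$, except $\lambda_mv_m'$, is a product of two entries with indices $m+O(1)$, with a coefficient $O(\sqrt{m+1})$.

Put $\tilde U=U-\bar U$. By \eqref{H} and Proposition \ref{low},
\begin{equation}\label{tildeU}
 \sup_m\sqrt{m+1}\,\|\tilde U_{(m)}\|_\infty\lesssim\|F\|_X+s\le\varepsilon_0+s_0 .
\end{equation}
Each $\lambda_m'$ contains at most one resonant entry, so $s|\lambda_m'|\le\gamma-\omega$. The leading contribution of the transport terms is $-(K-\frac12)\sum_m\int\lambda_m'(\partial_z^Kv_m)^2$. It follows that
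\[
 \frac{d\mathcal E}{d\tau}\le\big(C_0-(K-\tfrac12)\omega\big)\mathcal E+C_K\sum_{j=1}^{K-1}\sum_{|i|,|i'|\le1}\Big\|\big(\sqrt{m+1}\,\partial_\xi^jU_{(m+i)}\,\partial_\xi^{K-j}U_{(m+i')}\big)_m\Big\|_{L_2\ell_2},
\]
where $C_0$ is independent of $K$. Choose $K>2k$ with $(K-\frac12)\omega\geq C_0+2$, and insert $U=\bar U+\tilde U$ in the sum. For two factors $\tilde U$, use \eqref{tildeU} and the scalar Moser inequality
\[
 \|\partial^jf\,\partial^{K-j}g\|_2\lesssim_K\|f\|_\infty\|\partial^Kg\|_2+\|g\|_\infty\|\partial^Kf\|_2 .
\]
For the other terms, use $\partial_\xi^j\bar U\in L_2\cap L_\infty$ for $j\geq1$, together with $\|\partial^{K-j}f\|_\infty\le\epsilon\|\partial^Kf\|_2+C_{K,\epsilon}\|f\|_\infty$. The total is at most $C_K(\varepsilon_0+s_0+\epsilon)\mathcal E+C_{K,\epsilon}$. For small $\varepsilon_0$, $s_0$ and $\epsilon$ we obtain $d\mathcal E/d\tau\le-\mathcal E+C$.
\end{proof}

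Interpolation with \eqref{N} gives the crude bound
\begin{equation}\label{crude}
 \|\partial_zu\|_{L_2\ell_2}+\|\partial_zu\|_{L_\infty\ell_2}\lesssim s^{-4}.
\end{equation}
Also, $\|u\|_{H^2}\lesssim\|u\|_{L_2\Sigma^2}+\|\partial_z^Ku\|_2$ remains bounded while $s$ is bounded below. By Proposition \ref{local}, the solution cannot break down at a negative time while \eqref{H} holds.

\begin{corollary}\label{errors}
The first two equations of \eqref{model} hold with $B_i$ replaced by $\mathcal B_i=B_i+\int_0^\xi\beta_i$ and with $\eta_i$ added to the right side, where
\[
 \|\beta_i\|_{W^k_3}+\|\eta_i\|_{W^k_3}\lesssim s^{1/8}.
\]
The third equation holds exactly.
\end{corollary}
\begin{proof}
By \eqref{qeq}, $\beta_1=sp_{n-1}$, $\beta_2=-sp_{n+2}$ and $\eta_i=s^2r_i$. By Proposition \ref{low}, their norms in $L_3(d\xi)$ are $O(s^{1-\gamma/3})=O(s^{1/4})$. Their $K$th derivatives are bounded in $L_2(d\xi)$, by Proposition \ref{high}, the Moser inequality and the integrability of the kernel in Lemma \ref{pressure_lemma}(iii). Now apply the Gagliardo--Nirenberg inequality
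\[
 \|\partial^kf\|_3\lesssim\|f\|_3^{1-\vartheta}\|\partial^Kf\|_2^\vartheta,\qquad\vartheta=\frac k{K-1/6}<\frac12 .
\]
The third equation is \eqref{detuning}.
\end{proof}

\subsection{The force on the detuning}
The fourth equation of \eqref{model} holds in the following integrated form.

\begin{proposition}\label{force}
Let $t_0\le t\le t'\le t_*$ and $s=-t$. Along the curve $z=z_0$,
\[
 \Gamma(t')-\Gamma(t)=\int_t^{t'}\Big(a\delta q_2^2-(b+\tfrac12)\int_{-\infty}^{z_0}\Theta(q)\Big)+O(s^{1/10}).
\]
\end{proposition}
\begin{proof}
The square brackets in \eqref{balance} are bounded in $L_1$, so the error in \eqref{Gammastar} is bounded. Also $\delta p_{n+2}=O(s^{\gamma-1})$ on the curve. By Lemma \ref{splitting}, it suffices to show that $Y_{n-1}$, $Y_{n+2}$ and $I$ change by $O(s^{1/10})$. Put
\[
 \sigma=s^{1/5},\qquad t_1=-\min(\sigma,s_0)\le t .
\]

\emph{The terms $Y_m$.} Let $m=n-1$ or $n+2$. By \eqref{veq},
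\[
 D_{n-1}p_{n-1}=-(1-b)q_1^2+O(1),\qquad D_{n+2}p_{n+2}=(1-a)q_2^2+O(1).
\]
By \eqref{balance},
\[
 D_m\int_z^\infty q_i^2=(\lambda_{n+i-1}-\lambda_m)q_i^2+O\Big(1+\int_z^\infty|q|^3\Big).
\]
Hence the quadratic terms cancel in $D_mY_m$. First derivatives of the speeds are $O(1+|q|)$, by \eqref{div} and \eqref{weq}. Using \eqref{N}, \eqref{pointwise} and \eqref{exponents}, we get
\[
 |D_mY_m|\lesssim1+|q|+\int_z^\infty|q|^3\lesssim1+(z-z_0)^{-1/2}\qquad(z>z_0).
\]
Follow the $m$-characteristics from $(t,z_0(t))$ and $(t',z_0(t'))$ back to time $t_1$, and call their endpoints $y$ and $y'$. By \eqref{transversal} they move away from $z_0$, to the right, at relative speed at least $\frac12$. So $Y_m$ changes by $O(\sigma^{1/2})$ along each of them.

By \eqref{transversal} and \eqref{pointwise}, $|\lambda_m'|$ has bounded integral along every $m$-characteristic. The flow of $\lambda_m$ is therefore uniformly bi-Lipschitz, and $|y-y'|\lesssim s$. If $t_1=-\sigma$, then \eqref{crude} gives $|Y_m(t_1,y)-Y_m(t_1,y')|\lesssim s\sigma^{-4}=\sigma$. If $t_1=t_0$, then $|y|,|y'|\lesssim s_0\le\sigma$, and \eqref{prepared} bounds the same difference by $C\sigma^{1/2}$.

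\emph{The term $I$.} All speeds are uniformly bounded. Let $\mathcal O=\{z:|z-z_0(t)|\geq C\sigma\}$. If $C$ is large, every characteristic which meets $\mathcal O$ during $[t_1,t']$ stays at distance at least $\sigma$ from $z_0$ throughout that period. By \eqref{Kbound} and Proposition \ref{low}, the complement of $\mathcal O$ contributes $O(\sigma^{1/2})$ to $I$ at both times. On $\mathcal O$ the kernel changes by $O(s)$. It remains to show that
\begin{equation}\label{outer}
 \|u(t')-u(t)\|_{L_2(\mathcal O;\ell_2)}\lesssim\sigma^{1/2}.
\end{equation}

For $w$ this follows from \eqref{sources}. For $v$, let $v_m^\circ$ solve $D_mv_m^\circ=0$ with $v_m^\circ(t_1)=v_m(t_1)$. At distance at least $\sigma$ from $z_0$ we have $|q|\lesssim\sigma^{-1/2}$. In that region $|\lambda_m'|\lesssim\sigma^{-1/2}$ uniformly in $m$, so the relevant Jacobians are comparable to one. The right side of \eqref{veq} has norm $O(\sigma^{-1/2})$ in $L_2\ell_2$ there. Consequently, on $[t_1,t']$,
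\[
 \|v-v^\circ\|_{L_2(\mathcal O;\ell_2)}\lesssim\sigma^{1/2},\qquad
 \|\partial_tv^\circ\|_{L_2(\mathcal O;\ell_2)}\lesssim\|\partial_zv(t_1)\|_{L_2(|z-z_0(t_1)|\geq\sigma;\ell_2)}\lesssim\sigma^{-4}.
\]
The last inequality follows from \eqref{crude} if $t_1=-\sigma$, and from \eqref{databounds} if $t_1=t_0$. Since $t'-t\le\sigma^5$, we obtain \eqref{outer}.
\end{proof}

We will use this result as follows. Given $\tau_1\geq\tau_0$, let $\tilde\rho$ solve the fourth equation of \eqref{model}, with the actual $Q$ and $\mu$, and with $\tilde\rho(\tau_1)=\rho(\tau_1)$. Since $\gamma-2<\frac1{20}$, as long as \eqref{H} holds we have
\begin{equation}\label{rhoerror}
 |\rho(\tau)-\tilde\rho(\tau)|\lesssim_Le^{-\tau_1/20},\qquad\tau_1\le\tau\le\tau_1+L .
\end{equation}

\section{Construction of the singular solution}\label{construction}
\subsection{The linearised system}
Let $\bar B_i$ be the values of $B_i$ at the profile, and put $\phi_i=B_i-\bar B_i$. Thus $\phi_1=-\int_0^\xi f_2$ and $\phi_2=-(\mu-\bar\mu)-\int_0^\xi f_1$. Corollary \ref{errors} gives
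\begin{equation}\label{feq}
\begin{split}
 \partial_\tau f_1+\mathcal B_1f_1'+f_1&=2a\bar Q_2f_2-\phi_1\bar Q_1'+h_1,\\
 \partial_\tau f_2+\mathcal B_2f_2'+f_2&=2b\bar Q_1f_1-\phi_2\bar Q_2'+h_2.
\end{split}
\end{equation}
Here $h_1=af_2^2-\bar Q_1'\int_0^\xi\beta_1+\eta_1$, and similarly for $h_2$. Hence
\begin{equation}\label{hbound}
 \|h_i\|_{W^k_3}\lesssim\|F\|_X^2+s^{1/8},\qquad\|\mathcal B_i'-\bar B_i'\|_{W^k_3}\lesssim\|F\|_X+s^{1/8}.
\end{equation}
Define a seminorm on $X$ by
\[
 |F|_c=|\mu-\bar\mu|+|\rho-\bar\rho|+\sum_{j<k}\big\|\br\xi^{-1/\gamma}\partial_\xi^jf\big\|_3+\Big\|\br\xi^{-1-1/\gamma}\int_0^\xi f\Big\|_3 .
\]
It is \emph{compact}, meaning that it tends to zero along weakly null sequences in $X$. This follows from Rellich's theorem and the bound $|\int_0^\xi f|\le|\xi|^{2/3}\|f\|_3$.

\begin{lemma}\label{damping}
There are $k\geq2$ and $\varepsilon_1>0$, depending only on the profile, with the following property. If \eqref{feq} holds with coefficients satisfying $\|\mathcal B_i'-\bar B_i'\|_{W^k_3}\le\varepsilon_1$, then
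\[
 \frac d{d\tau}\|f\|_{W^k_3}\le-\frac14\|f\|_{W^k_3}+C|F|_c+C\|h\|_{W^k_3}.
\]
\end{lemma}
\begin{proof}
Since $\bar B_i'=\gamma-\bar Q_{3-i}$, the $L_3$ energy estimate gives
\[
 \frac d{d\tau}\|f_i\|_3\le\Big(\frac\gamma3-1+C\varepsilon_1\Big)\|f_i\|_3+C|F|_c+\|h_i\|_3 .
\]
Next differentiate $k$ times. We have $\mathcal B_i'\geq\omega$ and $|2a\bar Q_2|,|2b\bar Q_1|\le2\gamma$. The lower order terms with coefficients from the profile are $\phi_i\partial_\xi^{k+1}\bar Q_i$ and products $\partial_\xi^l\bar Q\,\partial_\xi^jf$ with $j<k$. They are bounded by $C_k|F|_c$. The terms $\partial_\xi^j(\mathcal B_i-\bar B_i)\,\partial_\xi^{k+1-j}f_i$ with $2\le j\le k$ are bounded by $C_k\varepsilon_1\|f\|_{W^k_3}$. Thus
\[
 \frac d{d\tau}\sum_i\|\partial_\xi^kf_i\|_3\le\big(2\gamma-1-(k-\tfrac13)\omega\big)\sum_i\|\partial_\xi^kf_i\|_3+C_k\big(\varepsilon_1\|f\|_{W^k_3}+|F|_c+\|h\|_{W^k_3}\big).
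\]
Choose $k$ with $(k-\frac13)\omega\geq2\gamma$, and then $\varepsilon_1$ small. The result follows from \eqref{exponents}.
\end{proof}

This fixes $k$. We take $\varepsilon_0$ small enough that Lemma \ref{damping} applies under \eqref{H}.

Let $\mathcal L$ be the linearisation of \eqref{model} at the profile. It is a bounded perturbation on $X$ of the transport operators $-\bar B_i\partial_\xi$; for the fourth equation this uses $\bar Q_i\in L_3$. Hence it generates a strongly continuous semigroup. Lemma \ref{damping}, with $\mathcal B_i=\bar B_i$ and $h=0$, gives
\[
 \|e^{\tau\mathcal L}F\|_X\le e^{-\tau/4}\|F\|_X+|e^{\tau\mathcal L}F|_c+C\int_0^\tau|e^{\tau'\mathcal L}F|_c\,d\tau' .
\]
We now argue as in \cite{Hennion}. The last two terms form a compact seminorm on the reflexive space $X$. So the image of the unit ball under $e^{\tau\mathcal L}$ is covered by finitely many sets of diameter at most $3e^{-\tau/4}$. Nussbaum's formula \cite{Nussbaum} says that the essential spectral radius of an operator is the exponential growth rate of the least such diameters for its powers. Therefore the spectrum of $e^{\mathcal L}$ outside the disc of radius $e^{-1/4}$ consists of isolated eigenvalues of finite algebraic multiplicity.

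Choose $\kappa\in(0,\frac1{20})$ such that no eigenvalue has modulus $e^{-\kappa}$. Let $\mathcal P$ be the spectral projection for the eigenvalues of larger modulus. It is real, and its range $X_u$ is finite-dimensional. With $V(\tau)=e^{\kappa\tau}e^{\tau\mathcal L}$, there is $c_0>0$ such that
\begin{equation}\label{dichotomy}
 \|V(\tau)(1-\mathcal P)\|+\|(V(\tau)|_{X_u})^{-1}\|\lesssim e^{-c_0\tau}.
\end{equation}
By density there is a linear map $\mathcal J:X_u\to C_c^\infty(\Rl)^2\times\Rl^2$ with $\mathcal{PJ}=\mathrm{id}$. We take $X_0=\mathcal JX_u$.

\subsection{One step of the flow}
Return to the Euler flows of Subsection \ref{data}, and put $\Phi(\tau)=e^{\kappa\tau}F(\tau)$.

\begin{lemma}\label{step}
There are $L,\varsigma,C_1>0$ such that $\varsigma\|\mathcal J\|\le\frac12$, the operator $\mathcal A=V(L)|_{X_u}$ satisfies $\|\mathcal A^{-1}\|\le\frac12$, and the following holds for small $s_0$. Suppose that \eqref{H} holds on $[\tau_0,\tau_1]$ and that
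\[
 \|\Phi(\tau_1)\|_X\le1,\qquad\|\mathcal P\Phi(\tau_1)\|_X\le\varsigma .
\]
Then the solution exists and satisfies \eqref{H} up to $\tau_1+L$, we have $\|\Phi\|_X\le C_1$ on $[\tau_1,\tau_1+L]$, and
\begin{equation}\label{stepbounds}
 \|\Phi(\tau_1+L)\|_X\le1,\qquad\|\mathcal P\Phi(\tau_1+L)-\mathcal{AP}\Phi(\tau_1)\|_X\le\varsigma/4 .
\end{equation}
\end{lemma}
\begin{proof}
Let $L$ and $\varsigma$ be arbitrary for the moment. Let $\tilde F$ be $F$ with $\rho$ replaced by $\tilde\rho$. While \eqref{H} holds on $[\tau_1,\tau_1+L]$, Lemma \ref{damping}, \eqref{hbound}, \eqref{rhoerror} and the equations for $\mu$ and $\tilde\rho$ give
\[
 \frac d{d\tau}\|\tilde F\|_X\le C\|\tilde F\|_X+C_Le^{-\tau_1/20}.
\]
Since $\kappa<\frac1{20}$, Gronwall's inequality gives $\|\Phi\|_X\le C_1(L)$. For small $s_0$ this is a strict improvement of \eqref{H}. The solution therefore continues to $\tau_1+L$.

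Consider any sequence of solutions and times $\tau_1$ satisfying the hypotheses, with $s_0\to0$. Denote the functions $\Phi(\tau_1+\cdot)$ by $\Phi_j:[0,L]\to X$. They are uniformly bounded. Replacing $\rho$ by $\tilde\rho$ changes them by $o(1)$, by \eqref{rhoerror}. After this replacement they solve $\partial_\tau\Phi_j=(\mathcal L+\kappa)\Phi_j+o(1)$, locally uniformly in $\xi$. Indeed, before multiplication by $e^{\kappa\tau}$ the remainders are $O_L(\|F\|_X^2+e^{-\tau_1/20})$ on compact sets.

By the Arzel\`a--Ascoli theorem, a subsequence converges weakly in $X$, for every $\tau\in[0,L]$, to a weakly continuous solution $\Phi_\infty$ of the linear equation. Weak solutions of the transport equations with the smooth coefficients $\bar B_i$ satisfy Duhamel's formula. Hence $\Phi_\infty(\tau)=V(\tau)\Phi_\infty(0)$. Since $\mathcal P$ has finite rank,
\[
 \mathcal P\Phi_j(L)-\mathcal{AP}\Phi_j(0)\to0 .
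\]
Moreover $\|\Phi_\infty(\tau)\|_X\le Ce^{-c_0\tau}+C_L\varsigma$ by \eqref{dichotomy}, and $|\Phi_j(\tau)|_c\to|\Phi_\infty(\tau)|_c$ by compactness. Lemma \ref{damping} and dominated convergence give
\[
 \limsup_j\|\Phi_j(L)\|_X\le e^{-L/5}+|\Phi_\infty(L)|_c+C\int_0^Le^{-(L-\tau)/5}|\Phi_\infty(\tau)|_c\,d\tau\le Ce^{-c_1L}+C_L\varsigma .
\]
Here $C$ and $c_1>0$ are independent of $L$, and no constant depends on the sequence. Choose $L$ large and then $\varsigma$ small, so that the right side is less than one, $\|\mathcal A^{-1}\|\le\frac12$ and $\varsigma\|\mathcal J\|\le\frac12$. With these choices there is no sequence of counterexamples to \eqref{stepbounds} with $s_0\to0$.
\end{proof}

\subsection{Selection of the data}
\begin{proof}[Proof of Theorem A]
Fix a small $s_0$. Let $\mathbb B$ be the closed ball of radius $\varsigma$ in $X_u$. For $x\in\mathbb B$, take the data of Subsection \ref{data} with $F^0=s_0^\kappa\mathcal Jx$. Write $x_j=\mathcal P\Phi(\tau_0+jL)$ whenever this is defined. By \eqref{databounds}, $\|\Phi(\tau_0)\|_X\le1$, and $y_0:=x_0-x$ has norm at most $\varsigma/4$.

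By induction, using Lemma \ref{step} and Proposition \ref{local}, the set
\[
 \Omega_j=\{x\in\mathbb B:\|x_i\|_X<\varsigma\text{ for }0\le i\le j\}
\]
is relatively open, and $x_{j+1}$ is defined and continuous on it. Put
\[
 y_{j+1}(x)=(x_{j+1}-\mathcal Ax_j)\prod_{i=0}^j\chi(4\|x_i\|_X/\varsigma)\qquad(x\in\Omega_j),
\]
and $y_{j+1}=0$ elsewhere. Because of the cutoffs, each $y_j$ is continuous on $\mathbb B$. By \eqref{stepbounds}, $\|y_j\|_X\le\varsigma/4$. Thus
\[
 x\mapsto-\sum_{j\geq0}\mathcal A^{-j}y_j(x)
\]
is a continuous map of $\mathbb B$ into itself. By Brouwer's theorem it has a fixed point $x$.

For this $x$ we claim that $x_i=-\sum_{j>i}\mathcal A^{i-j}y_j$ for all $i$. For $i=0$ this is the fixed point equation. If it holds up to $i$, then $x_0,\ldots,x_i$ have norm at most $\varsigma/4$. The cutoffs then equal one, so $x_{i+1}=\mathcal Ax_i+y_{i+1}$, which is the claim for $i+1$.

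Lemma \ref{step} therefore applies at every step. The solution exists for all $t\in[t_0,0)$, and $\|F\|_X\le C_1s^\kappa$. By \eqref{tildeU}, the entries of $U-\bar U$ are uniformly $O(s^\kappa)$. These are band matrices, so the same bound holds in operator norm. In particular $\|u(t)\|_\infty\asymp s^{-1}$, and the solution does not extend to $t=0$.

Since $\bar Q_1(0)>0$, we also have $\|u(t)\|_p\gtrsim\|v_n(t)\|_{L_p(\Rl)}\gtrsim s^{\gamma/p-1}$. Finally, for each $\sigma>0$ there is $p>2$ with $\|v_n\|_{L_p(\Rl)}\lesssim\|v_n\|_{H^\sigma(\Rl)}\lesssim\|u\|_{H^\sigma}$. Choosing $\gamma<p$ gives the last assertion. A translation of time, with $T=s_0$, completes the proof.
\end{proof}

\begin{remark}
Suppose that $u^\nu$ are smooth solutions of \eqref{NS} on $[0,T)$ with the data of Theorem A. Then
\[
 \frac d{dt}\|u^\nu-u\|_2\lesssim\|\nabla u\|_\infty\|u^\nu-u\|_2+\nu\|\Delta u\|_2,
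\]
so $u^\nu(t)\to u(t)$ in $L_2$ for each $t<T$. By lower semicontinuity, $\sup_{t<T}\|u^\nu(t)\|_p\to\infty$ as $\nu\to0$ whenever $p>\gamma$. So for $p>2$ the Navier--Stokes equations on $\Rl^3_\theta$ admit no a priori $L_p$ bound which is uniform in the viscosity.
\end{remark}

\appendix
\section{Local theory and the two-dimensional case}
\begin{proof}[Proof of Proposition \ref{local}]
We follow the energy method of \cite[Chapter 3]{MB}. For self-adjoint $f$ and divergence-free $u$,
\[
 \sum_j\tau_\theta\big((u_j\circ\partial_jf)f\big)=\frac12\sum_j\tau_\theta\big(u_j\partial_j(f^2)\big)=0 .
\]
Thus the $L_2$ norm is conserved. For $j\geq2$, the $H^j$ energy estimate involves only products $\partial^\alpha u\circ\partial^\beta u$ with $1\le|\alpha|\le|\beta|$ and $|\alpha|+|\beta|\le j+1$. By \eqref{embedding}, their $L_2$ norms are bounded by a multiple of $\|u\|_{H^{|\alpha|+1}}\|u\|_{H^{j+1-|\alpha|}}$. Interpolation gives
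\[
 \frac d{dt}\|u\|_{H^j}\lesssim_j\|u\|_{H^2}\|u\|_{H^j}.
\]
Let $\mathbb P$ be the Leray projection, and let $\Lambda=\chi(\epsilon\sqrt{-\Delta})$ be a smooth Fourier cutoff. The same estimate holds, uniformly in $\epsilon$, for the ordinary differential equations $\partial_tu=-\mathbb P\Lambda\dv(\Lambda u\circ\Lambda u)$. As $\epsilon\to0$ their solutions are Cauchy in $L_2$, on an interval depending only on $\|u_0\|_{H^2}$. Two solutions of the Euler equations satisfy $\frac d{dt}\|u-\tilde u\|_2\lesssim\|u\|_{H^2}\|u-\tilde u\|_2$. Together with interpolation, these facts give existence, uniqueness, continuous dependence and the continuation criterion.

For the weights, note that $\widehat{f\circ g}(\zeta)$ is a multiple of $\int\cos(\frac12(\zeta,\theta\eta))\widehat f(\zeta-\eta)\widehat g(\eta)\,d\eta$. A derivative in $\zeta$ either falls on $\widehat f$ or produces a factor $O(|\eta|)$. After applying the Leibniz rule, we may let $f$ be the factor with fewer derivatives. Young's inequality then gives $\|u\circ u\|_{\mathcal H^{j+1}}\lesssim\|u\|_{\mathcal H^j}\|u\|_{H^{j+5}}$ for $j\geq1$. Treating the second derivatives of the symbol as in Lemma \ref{pressure_lemma}(ii), we obtain
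\[
 \|\mathbb P\dv(u\circ u)\|_{\mathcal H^j}\lesssim\|u\|_{\mathcal H^j}\|u\|_{H^{j+5}} .
\]
Gronwall's inequality bounds the approximate solutions in $\mathcal H^j$, uniformly in $\epsilon$. These bounds pass to the limit, and the equation then shows that $u\in C^1([0,T),\mathcal H^j)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
On $\Rl^2_\theta$ we have $\|f\|_\infty\lesssim\|f\|_2$. The preceding argument then gives a local solution with $\frac d{dt}\|u\|_{H^j}\lesssim_j\|u\|_{H^1}\|u\|_{H^j}$. It suffices to show that $\|\nabla u\|_2$ is conserved. Put $M_{lj}=\partial_lu_j$. Since $M_{22}=-M_{11}$ and $\circ$ is commutative,
\[
 \sum_jM_{lj}\circ M_{jk}=\delta_{lk}(M_{11}^2+M_{12}\circ M_{21}).
\]
Therefore
\[
 \frac12\frac d{dt}\|\nabla u\|_2^2=-\sum_{j,k,l}\tau_\theta\big((M_{lj}\circ M_{jk})M_{lk}\big)=-\tau_\theta\big((M_{11}^2+M_{12}\circ M_{21})(M_{11}+M_{22})\big)=0 .\qedhere
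\]
\end{proof}

\end{document}
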